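\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Li}{Li}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title[Unit fractions and shifted Golomb primes]{Unit fractions and shifted Golomb primes without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a nonzero integer $h$. Agrawal recently showed that a positive rational is a sum of distinct fractions $1/(g-h)$, with arbitrarily large Golomb primes $g$, whenever its denominator meets two necessary congruence conditions. Her proof rests on the circle method of Croot, Bloom, and Liu and Sawhney. We give a short proof of the full theorem in which the circle method is replaced by a count of subset sums and the pigeonhole principle. The sieve estimates that we need are required only up to constant factors.
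\end{abstract}

\maketitle

\section{Introduction}

A \emph{unit fraction representation} of a positive rational $\alpha$ is an identity $\alpha=\sum_{n\in B}1/n$, where $B$ is a finite set of positive integers. One always exists, but finding one can be hard when $B$ must be drawn from a prescribed set. The following problem goes back to Graham~\cite{Graham}; see also~\cite{BloomShifted}.

\begin{question}\label{q}
Which sets of positive integers supply the denominators for a representation of every positive rational that is not excluded by a congruence?
\end{question}

The main tool for sets with little algebraic structure has been a form of the circle method, introduced by Croot~\cite{Croot03} and refined by Bloom~\cite{BloomDensity} and by Liu and Sawhney~\cite{LS}. With it, Bloom~\cite{BloomShifted} showed that the shifted primes are such a set. Agrawal~\cite{Agrawal} then did the same for the shifts of a much thinner sequence of primes, due to Golomb~\cite{Golomb}.

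\begin{definition*}
Go through the odd primes in increasing order, and keep a prime if it is not congruent to $1$ modulo any prime kept before it. The primes kept are the \emph{Golomb primes}, and they form the set $\G=\{3,5,17,23,29,\dots\}$. An integer with no divisor in $\G$ is \emph{Golomb-prime-free}.
\end{definition*}

Thus an odd prime $g$ lies in $\G$ exactly when $g-1$ is Golomb-prime-free. The size of $\G$ was found by Erd\H{o}s. We quote his result as it is recorded in~\cite[Theorem~1.2]{Agrawal}, writing $\log_k$ for the $k$-fold iterated logarithm.

\begin{theorem}[Erd\H{o}s~\cite{Erdos61}]\label{thm:erdos}
As $x\to\infty$, the number of Golomb primes up to $x$ is asymptotic to
\[
X:=\frac{x}{\log x\log_2x},
\]
and for a certain constant $c$,
\[
\prod_{q\in\G,\ q\le x}\Big(1-\frac1{q-1}\Big)\sim\frac1{\log_2x},\qquad
\sum_{q\in\G,\ q\le x}\frac1q=\log_3x-c+o(1).
\]
\end{theorem}

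Our purpose is to give a simpler proof of Agrawal's answer to Question~\ref{q} for these primes.

\begin{theorem}[Main result; Agrawal~\cite{Agrawal}]\label{thm:main}
Suppose that $h\ne0$ is an integer and that $a/b$ is a positive rational in lowest terms, with $(b,h)=1$ and $(b,h-1)$ Golomb-prime-free. For each $y\ge|h|$, some finite set $B$ of Golomb primes exceeding $y$ satisfies
\[
\frac ab=\sum_{g\in B}\frac1{g-h}.
\]
\end{theorem}

We deduce this from a combinatorial criterion, Proposition~\ref{prop:main}, and two sieve bounds. To state the first bound, call a class $v\bmod d$ \emph{admissible} if $(v,d)=1$ and $(v-1,d)$ is Golomb-prime-free. The number of admissible classes modulo $d$ is $1/\rho(d)$, where
\[
\rho(d)=\frac1{\phi(d)}\prod_{q\in\G,\ q\mid d}\Big(1-\frac1{q-1}\Big)^{-1}.
\]
Let $\G(x;d,v)$ be the set of Golomb primes $g\le x$ with $g\equiv v\pmod d$, and put
\[
E(x;k)=\max_{(v,k)=1}\Big|\pi(x;k,v)-\frac{\Li(x)}{\phi(k)}\Big|.
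\]
Given $0<\eps<1/20$, we say that $d$ is \emph{regular for $x$} if
\begin{equation}\label{eq:regular}
d\le x^{1/2-2\eps},\qquad \frac d{\phi(d)}\le\log_3x,\qquad
\sum_{k\le x^{\eps}}E(x;dk)\le\frac{x}{d(\log x)^2}.
\end{equation}

\begin{theorem}[Golomb primes in progressions]\label{thm:AP}
There is an absolute constant $c_0>0$ with the following property. If $x$ is large in terms of $\eps$, the modulus $d$ is regular for $x$, and $v\bmod d$ is admissible, then
\[
|\G(x;d,v)|\ge c_0\,\rho(d)X.
\]
\end{theorem}

The second bound says that a prime factor of $g-h$ slightly below $\sqrt x$ is usually the largest one.

\begin{theorem}\label{thm:nonsmooth}
Let $h\neq0$, let $x$ be large in terms of $h$ and $\eps$, and let $p$ be a prime with $\frac12x^{1/2-2\eps}\le p\le x^{1/2-2\eps}$. The number of Golomb primes $g\le x$ such that $g-h$ is a positive multiple of $pr$ for some prime $r\ge p$ is at most $c_1\eps X/p$, where $c_1$ depends only on $h$.
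\end{theorem}

The proof in~\cite{Agrawal} needs a major and minor arc analysis, estimates for the number of prime factors of $g-h$, an asymptotic formula for Golomb primes in progressions, a sieve bound with a good numerical constant, and the assembly of about $\log_2N$ separate representations. None of these is needed here. In particular, we do not reprove that asymptotic formula, which is of interest in itself. Apart from Theorem~\ref{thm:erdos}, we quote only Mertens' estimate, the Bombieri--Vinogradov theorem and two textbook sieve theorems.

The individual steps have earlier sources. Removing the primes from a denominator one at a time is the method of Martin~\cite[Lemmas~2 and~3]{Martin} and Croot~\cite{Croot99}. Passing from subset sums that cover many residue classes to subset sums that are dense in an interval, and then adding such sets, is the framework of Conlon, Fox and Pham~\cite{CFP}; Lemma~\ref{lem:grow} is their growth inequality, written for reciprocals. As far as we know, joining these two ideas to deal with the small primes is new. The proof of Theorem~\ref{thm:AP} is a cruder version of the argument of Erd\H{o}s~\cite{Erdos61} and Agrawal~\cite[Section~4]{Agrawal}, carried out for larger moduli. Theorem~\ref{thm:nonsmooth} applies Brun's sieve in the manner of~\cite{Erdos35}, and the use of Bombieri--Vinogradov to find prime factors of shifted primes near $\sqrt x$ is familiar from Goldfeld~\cite{Goldfeld}.

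\section{Notation and outline of the proof}

\subsection*{Notation}
\begin{itemize}
\item The letters $g,\ell,p,r$ denote primes, and $q$ always denotes a Golomb prime. We take $(0,d)=d$.
\item Throughout, $X=x/(\log x\log_2x)$ and $0<\eps<1/20$.
\item For a finite set $B$ of positive integers, $R(B)=\sum_{n\in B}1/n$ and $\Sigma(B)=\{R(B'):B'\subseteq B\}$.
\item Implied constants are absolute unless a subscript or the text says otherwise.
\end{itemize}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
For almost every large prime $p$ that can divide a number $g-h$, Theorems~\ref{thm:AP} and~\ref{thm:nonsmooth} give more than $p^{1+\eps}$ such numbers whose largest prime factor is $p$. Any $p-1$ of them suffice to remove $p$ from a denominator, and we can choose them with reciprocal sum $O(p^{-1-\eps})$. So all primes beyond a large constant $w$ can be removed at a small total cost. What remains is a multiple of $1/D$, where $D$ depends only on $w$.

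The obstacle is that the cost, although small, is much larger than $1/D$, so we cannot say which multiple remains. We get around this by counting. Let $Q$ be a common denominator of the fractions in use. Removing primes shows that our subset sums meet every coset of $\frac1D\Z$ in $\frac1Q\Z$. From then on, each further denominator $n$ that is \emph{divisible by $D$} creates at least $Q/n$ new subset sums, while it lengthens their range by just $Q/n$ points. The subset sums therefore soon fill more than half of $\frac1Q\Z\cap[0,a/b]$. Doing this twice, with disjoint sets of denominators, we find two subset sums that add up to $a/b$.

Sections~\ref{sec:est}--\ref{sec:nonsmooth} contain the sieve estimates, and Section~\ref{sec:main} constructs the denominators. The counting argument is in Appendix~\ref{app}, which can be read right after the statement of Proposition~\ref{prop:main}.

\section{Some standard estimates}\label{sec:est}

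For fixed $0<\delta\le1$ and large $x$, Mertens' estimate and Theorem~\ref{thm:erdos} give
\begin{equation}\label{eq:mertens}
\exp\Big(\sum_{\ell\le x^\delta}\frac1\ell\Big)\asymp_\delta\log x,\qquad
\exp\Big(\sum_{q\le x^\delta}\frac1q\Big)\asymp_\delta\log_2x.
\end{equation}
We also use the inequality $\exp(\sum_{\ell\mid n}1/\ell)\le n/\phi(n)$. The function $\rho$ is multiplicative, $\rho(d)\ge1/d$ for all $d$, and $\rho(e)\le3/e$ for every prime power $e$. The Bombieri--Vinogradov theorem~\cite[Chapter~28]{Davenport} is needed in the form
\begin{equation}\label{eq:BV}
\sum_{k\le x^{1/2-\eps}}E(x;k)\ll_\eps\frac{x}{(\log x)^5}.
\end{equation}

\begin{theorem}[{Brun's sieve; \cite[Theorem~2.2]{HR}}]\label{thm:brun}
Let $z\ge2$ and $1\le k\le x/z$. For each prime $\ell\le z$ not dividing $k$, forbid $\nu(\ell)\le3$ residue classes modulo $\ell$. The number of positive integers up to $x$ that lie in a given class modulo $k$ and in no forbidden class is
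\[
\ll\frac xk\exp\Big(-\sum_{\ell\le z,\ \ell\nmid k}\frac{\nu(\ell)}\ell\Big).
\]
\end{theorem}

\begin{theorem}[{A case of the fundamental lemma; \cite[Theorem~18.11]{Kouk}}]\label{thm:FL}
There is an absolute constant $u\ge1$ for which the following holds. Let $\mathcal A$ be a finite set of positive integers, let $\mathcal R$ be a set of odd primes up to $z$, with product $P$, and let $Y>0$. For $k\mid P$, write the number of multiples of $k$ in $\mathcal A$ as $Y/\phi(k)+r_k$. Then the number of elements of $\mathcal A$ coprime to $P$ is at least
\[
\frac Y2\prod_{\ell\in\mathcal R}\Big(1-\frac1{\ell-1}\Big)-O\Big(\sum_{k\mid P,\ k\le z^u}|r_k|\Big).
\]
\end{theorem}

We record two simple consequences of these estimates.

\begin{lemma}\label{lem:sum}
For large $S$, the sum $\sum_{m\le S}m^{-1}(m/\phi(m))^3$ is $O(\log S)$. If $m$ is restricted to be Golomb-prime-free, it is $O(\log S/\log_2S)$.
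\end{lemma}
\begin{proof}
The summand is multiplicative, with Euler factor $1+1/\ell+O(1/\ell^2)$ at $\ell$. Multiply these factors over all $\ell\le S$, or over those not in $\G$, and use \eqref{eq:mertens}.
\end{proof}

\begin{lemma}\label{lem:upper}
Fix $0<\delta\le1/2$, and let $x$ be large, $z=x^\delta$ and $k\le x/z$. A residue class modulo $k$ contains $O_\delta(\rho(k)X)$ primes $g\le x$ for which $g-1$ has no Golomb prime factor up to $z$. In particular, $|\G(x;k,v)|\ll\rho(k)X$ for $k\le x^{3/4}$ and all $v$.
\end{lemma}
\begin{proof}
The primes $g\le z$ contribute at most $z/k+1\ll_\delta X/k$. The others avoid the class $0$ modulo each $\ell\le z$, and also the class $1$ if $\ell\in\G$. Put $\nu(\ell)=2$ for $\ell\in\G$ and $\nu(\ell)=1$ otherwise. By Theorem~\ref{thm:brun} and \eqref{eq:mertens}, their number is
\[
\ll_\delta\frac Xk\exp\Big(\sum_{\ell\mid k}\frac{\nu(\ell)}\ell\Big)
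\le\frac Xk\prod_{\ell\mid k}\Big(1-\frac{\nu(\ell)}\ell\Big)^{-1}=\rho(k)X.
\]
For the last assertion take $\delta=1/4$.
\end{proof}

\section{Golomb primes in progressions: proof of Theorem~\ref{thm:AP}}\label{sec:AP}

In this section $o(\cdot)$ refers to $x\to\infty$ with $\eps$ fixed, uniformly in $d$ and $v$. Let $z=x^{\eps/u}$, with $u$ as in Theorem~\ref{thm:FL}. Let $\mathcal S$ be the set of primes $g\le x$ such that $g\equiv v\pmod d$ and $g-1$ has no Golomb prime factor up to $z$.

Since $v\bmod d$ is admissible, a Golomb prime dividing $d$ never divides $g-1$ when $g\equiv v\pmod d$. We therefore apply Theorem~\ref{thm:FL} with
\[
\mathcal A=\{g-1:g\le x\text{ prime},\ g\equiv v\ (\mathrm{mod}\ d)\},\qquad
\mathcal R=\{q\le z:q\nmid d\},\qquad Y=\frac{\Li(x)}{\phi(d)}.
\]
Here $|r_k|\le E(x;dk)$ and $z^u=x^\eps$, so \eqref{eq:regular} bounds the error term. Extending the product to all $q\le x$ with $q\nmid d$ only decreases it. Hence, by Theorem~\ref{thm:erdos},
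\begin{equation}\label{eq:S}
|\mathcal S|\ge\frac{\Li(x)}{2\phi(d)}\prod_{q\le x,\ q\nmid d}\Big(1-\frac1{q-1}\Big)-O\Big(\frac x{d(\log x)^2}\Big)
=\Big(\frac12+o(1)\Big)\rho(d)X.
\end{equation}

Let $\mathcal S_1$ consist of the $g\in\mathcal S$ for which $g-1$ has a Golomb prime factor in $(z,\sqrt x]$. Let $\mathcal S_2$ consist of the $g\in\mathcal S\setminus\mathcal S_1$ for which $g-1$ has a Golomb prime factor greater than $\sqrt x$.

\begin{lemma}\label{lem:S1}
We have $|\mathcal S_1|=o(\rho(d)X)$.
\end{lemma}
\begin{lemma}\label{lem:S2}
We have $|\mathcal S_2|=o(\rho(d)X)$.
\end{lemma}

Every odd element of $\mathcal S\setminus(\mathcal S_1\cup\mathcal S_2)$ is a Golomb prime. So \eqref{eq:S} and the two lemmas prove Theorem~\ref{thm:AP}, with $c_0=1/3$.

\begin{proof}[Proof of Lemma~\ref{lem:S1}]
If $g\in\mathcal S$ and $q\mid g-1$ with $z<q\le\sqrt x$, then $q\nmid d$, and $g$ lies in a single class modulo $dq\le x^{1-2\eps}\le x/z$. By Lemma~\ref{lem:upper},
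\[
|\mathcal S_1|\ll_\eps\rho(d)X\sum_{z<q\le x}\frac1q.
\]
By Theorem~\ref{thm:erdos}, the last sum is $\log_3x-\log_3z+o(1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S2}]
For $g\in\mathcal S_2$ write $g-1=rs$, where $r\in\G$ and $r>\sqrt x$. Then $s<\sqrt x$, so $s$ is Golomb-prime-free because $g\notin\mathcal S_1$. Put $f=(v-1,d)$. Since $r>d$, we have $(s,d)=(g-1,d)=f$. Thus $s=fm$, where $m<\sqrt x$ is Golomb-prime-free and $\lcm(d,s)=dm$.

Fix $m$, and hence $s$. The conditions $g\equiv v\pmod d$ and $g\equiv1\pmod s$ put $g$ in a single class modulo $dm\le x/z$. Let $\ell\le z$ be a prime not dividing $dm$, so that $\ell\nmid s$. Modulo $\ell$:
\begin{itemize}
\item $g\not\equiv0$, because $g>z$ is prime;
\item $g\not\equiv1$, because $\ell\nmid rs$;
\item $g\not\equiv s+1$ if $\ell\in\G$, because $r\not\equiv1$.
\end{itemize}
These classes are distinct unless $\ell\mid s+1$. As $s+1$ has $O(\log x)$ prime factors, Theorem~\ref{thm:erdos} gives
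\[
\sum_{q\mid s+1}\frac1q\le\sum_{q\le\log x}\frac1q+O(1)=\log_4x+O(1).
\]
By Theorem~\ref{thm:brun} and \eqref{eq:mertens}, the number of $g$ belonging to this $m$ is therefore
\[
\ll_\eps\frac x{dm}\Big(\frac d{\phi(d)}\cdot\frac m{\phi(m)}\Big)^3\frac{\log_3x}{(\log x)^2\log_2x}.
\]
Now use $d/\phi(d)\le\log_3x$, and sum over Golomb-prime-free $m\le x$ with Lemma~\ref{lem:sum}. This gives
\[
|\mathcal S_2|\ll_\eps\frac Xd\cdot\frac{(\log_3x)^4}{\log_2x}=o(\rho(d)X).\qedhere
\]
\end{proof}

\section{Large prime factors of shifted Golomb primes: proof of Theorem~\ref{thm:nonsmooth}}\label{sec:nonsmooth}

Write $g-h=prs$ with $r\ge p$ prime. For large $x$ we have $s\le2x/p^2\le8x^{4\eps}\le S$, where $S=x^{5\eps}$. Fix $s$. Then $g$ lies in the class $h$ modulo $ps\le x^{3/4}$. Take $z=x^{1/4}$, which is smaller than $p$, $r$ and $g$. Modulo each prime $\ell\le z$ with $\ell\nmid s$, we have $g\not\equiv0$ and $g\not\equiv h$, and also $g\not\equiv1$ if $\ell\in\G$.

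If $h\ne1$, these classes are distinct except for the finitely many $\ell$ dividing $h(h-1)$. Theorem~\ref{thm:brun}, \eqref{eq:mertens} and Lemma~\ref{lem:sum} bound the number of $g$ by
\[
\ll_h\frac{x}{p(\log x)^2\log_2x}\sum_{s\le S}\frac1s\Big(\frac s{\phi(s)}\Big)^3
\ll\frac Xp\cdot\frac{\log S}{\log x}\ll\frac{\eps X}p.
\]
If $h=1$, only two classes are forbidden, but now $s$ divides $g-1$ and so is Golomb-prime-free. The same three results give the bound
\[
\ll\frac x{p(\log x)^2}\cdot\frac{\log S}{\log_2S}\ll\frac{\eps X}p,
\]
since $\log_2S\ge\frac12\log_2x$ when $x$ is large in terms of $\eps$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call a positive integer $d$ \emph{allowed} if the class $h\bmod d$ is admissible. This depends only on the primes dividing $d$, and the hypothesis of Theorem~\ref{thm:main} is that $b$ is allowed. If $g>|h|$ is a Golomb prime, then $g-h$ is allowed. Indeed, a prime dividing both $g-h$ and $h$ would equal $g$, and a Golomb prime dividing both $g-h$ and $h-1$ would divide $g-1$. (This is also why the hypothesis is necessary.)

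The following criterion takes the place of the circle method. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:main}
Let $D$ be a positive integer and $\alpha$ a positive multiple of $1/D$. Let $\mathcal P$ be a set of primes not dividing $D$, and put
\[
Q_t=D\prod_{p\in\mathcal P,\ p\le t}p.
\]
Let $A$ be a set of positive integers, each of which divides some $Q_t$. Suppose that:
\begin{enumerate}
\item[(i)] for each $p\in\mathcal P$ there is a set $C_p\subseteq A$ of $2(p-1)$ multiples of $p$, all dividing $Q_p$, and these sets satisfy $\sum_{p\in\mathcal P}R(C_p)<\alpha/2$;
\item[(ii)] the multiples of $D$ in $A$ have a divergent sum of reciprocals.
\end{enumerate}
Then $\alpha=R(B)$ for some finite set $B\subseteq A$.
\end{proposition}

Fix $\eps$, in terms of $h$, so that $c_1\eps\le c_0/4$. From now on implied constants may depend on $h$. For a prime $p$ with $2^{j-1}<p\le2^j$, define $x_p$ by $x_p^{1/2-2\eps}=2^j$. Call $p$ \emph{bad} if it is not regular for $x_p$. Let $\mathcal E$ consist of the bad primes together with all prime powers $\ell^i$ with $i\ge2$. The next two lemmas show that we can afford to avoid the large elements of $\mathcal E$.

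\begin{lemma}\label{lem:E}
For $w\ge2$ we have $\sum_{e\in\mathcal E,\ e>w}1/e\ll(\log w)^{-2}$.
\end{lemma}
\begin{proof}
The higher prime powers contribute $O(w^{-1/2})$. Let $j$ be large, and let $x$ be the common value of $x_p$ for $p\in(2^{j-1},2^j]$. These primes satisfy the first two conditions in \eqref{eq:regular}. The products $pk$ with $k\le x^\eps$ are at most $x^{1/2-\eps}$, and they are distinct because $k<p$. Each bad $p$ thus accounts for more than $x/(p(\log x)^2)$ of the sum in \eqref{eq:BV}. So the bad primes in $(2^{j-1},2^j]$ have reciprocal sum $\ll(\log x)^{-3}\ll j^{-3}$. Sum this over $j$.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $x$ be large in terms of $h$, and let $w\ge2$, $d\le\sqrt x$ and $v\in\Z$. The number of $g\in\G(x;d,v)$ for which $g-h$ is a positive multiple of some $e\in\mathcal E$ with $e>w$ and $(e,d)=1$ is
\[
\ll\frac{\rho(d)X}{(\log w)^2}+\frac{x}{(v-h,d)(\log x)^2}.
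\]
\end{lemma}
\begin{proof}
If $e\le x^{1/4}$, then $g$ lies in a single class modulo $de\le x^{3/4}$, and Lemma~\ref{lem:upper} leaves $O(\rho(d)X/e)$ choices for $g$. If $e>x^{1/4}$, we use only that $g-h\le2x$ is a positive multiple of $(v-h,d)e$, which leaves at most $2x/((v-h,d)e)$ choices. Sum over $e$ in each range with Lemma~\ref{lem:E}.
\end{proof}

Now let $w\ge b$ be large in terms of $a$, $b$, $h$ and $y$. We apply Proposition~\ref{prop:main} with $\alpha=a/b$ and
\begin{align*}
D&=\lcm\{d\le w:\ d\text{ is allowed}\},\\
\mathcal P&=\{p>w:\ p\text{ is allowed and not bad}\},\\
A&=\{g-h:\ g\in\G,\ g>y,\text{ and no }e\in\mathcal E\text{ with }e>w\text{ divides }g-h\}.
\end{align*}
The number $D$ is allowed, it is a multiple of $b$, and no prime in $\mathcal P$ divides it. Every prime power dividing an element of $A$ is allowed. If it is at most $w$, it divides $D$. Otherwise it is not in $\mathcal E$, so it is a prime in $\mathcal P$. Hence each element of $A$ divides some $Q_t$, and it remains to check conditions (i) and (ii).

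\subsection*{Condition (i)}
Let $p\in\mathcal P$ and $x=x_p$, so that $x>p>w$. Since $p$ is allowed and regular for $x$, Theorem~\ref{thm:AP} gives $|\G(x;p,h)|\ge c_0\rho(p)X$. We remove three kinds of $g$ from this set:
\begin{enumerate}
\item those with $g\le y$;
\item those counted in Theorem~\ref{thm:nonsmooth}, which number at most $c_0X/(4p)$;
\item those counted in Lemma~\ref{lem:prune} with $d=p$ and $v=h$, which number
\[
\ll\rho(p)X\Big(\frac1{(\log w)^2}+\frac{\log_2x}{\log x}\Big).
\]
\end{enumerate}
As $w$ is large, at least $c_0X/(2p)$ primes $g$ survive. For each of them, $p$ is the largest prime factor of $n=g-h$, and $p^2\nmid n$. Since $p\notin\mathcal E$, every divisor of $n$ in $\mathcal E$ is coprime to $p$, and so is at most $w$ by step~(3). Thus $n\in A$ and $n\mid Q_p$.

Because $p^2\le x^{1-4\eps}$ and $w$ is large, we have $c_0X/(2p)\ge p^{1+\eps}+2p$. Let $C_p$ consist of the $2(p-1)$ largest of the surviving numbers $n$. The survivors are distinct positive multiples of $p$, so every element of $C_p$ exceeds $p^{2+\eps}$. Therefore, for large $w$,
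\[
\sum_{p\in\mathcal P}R(C_p)\le\sum_{p>w}\frac2{p^{1+\eps}}<\frac a{2b}.
\]

\subsection*{Condition (ii)}
Keep $w$ fixed and let $x\to\infty$. Take $d=D^2$ and $v=h+D$. This class is admissible, because $D$ is allowed and $v\equiv h\pmod D$. By \eqref{eq:BV}, $d$ is regular for all large $x$. The constant in Lemma~\ref{lem:prune} does not depend on $d$ or $w$, and the second term there is now $o(X)$. So, as $w$ is large, Theorem~\ref{thm:AP} leaves at least $c_0\rho(d)X/2$ primes $g\in\G(x;d,v)$ that exceed $y$ and are not counted in Lemma~\ref{lem:prune}.

For such a $g$, the number $n=g-h$ is congruent to $D$ modulo $D^2$. Thus $D\mid n$ and $(n/D,D)=1$. A prime power that divides $n$ and is not coprime to $D$ must then divide $D$, and so is at most $w$. It follows that $n\in A$. For all large $x$, then, $A$ contains $\gg_Dx/(\log x\log_2x)$ multiples of $D$ up to $2x$. By partial summation, their reciprocals have a divergent sum.

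Proposition~\ref{prop:main} now writes $a/b$ as a sum of reciprocals of distinct elements of $A$. Each of these is $g-h$ for a Golomb prime $g>y$, and Theorem~\ref{thm:main} follows. \qed

\appendix
\section{Proof of Proposition~\ref{prop:main}}\label{app}

We use two lemmas. In both, $Q=Q_t$ for some $t$, and a subset of $\frac1Q\Z$ is called \emph{covering} if it meets every coset of $\frac1D\Z$ in $\frac1Q\Z$. The sets $C_p$ are disjoint, since $p$ is the largest prime of $\mathcal P$ dividing any element of $C_p$.

\begin{lemma}\label{lem:cover}
If $C$ consists of $p-1$ elements of $C_p$ for each $p\in\mathcal P$ with $p\le t$, then $\Sigma(C)$ is covering.
\end{lemma}

\begin{lemma}\label{lem:grow}
If $T\subset\frac1Q\Z$ is finite and covering, and $D\mid n\mid Q$, then
\[
\big|T\cup(T+\tfrac1n)\big|\ge|T|+\frac Qn.
\]
\end{lemma}

We first deduce the proposition. Put $\eta=\sum_{p\in\mathcal P}R(C_p)<\alpha/2$. By (ii), the multiples of $D$ in $A$ that lie in no $C_p$ still have a divergent sum of reciprocals. Among those with $1/n<\alpha/2-\eta$, we can therefore choose disjoint finite sets $B_1$ and $B_2$ with
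\[
\frac\alpha2<R(B_i)<\alpha-\eta\qquad(i=1,2).
\]
Take $t$ so large that every element of $B_1\cup B_2$ divides $Q=Q_t$. Split $\bigcup_{p\le t}C_p$ into two sets $C^{(1)}$ and $C^{(2)}$, each containing half of every $C_p$ with $p\le t$, and let
\[
T_i=\Sigma\big(C^{(i)}\cup B_i\big).
\]
By Lemma~\ref{lem:cover}, $\Sigma(C^{(i)})$ is covering, and hence so is every subset of $\frac1Q\Z$ containing it. Adjoin the elements of $B_i$ one at a time. Each $n$ replaces the current set $T$ of subset sums by $T\cup(T+1/n)$, so Lemma~\ref{lem:grow} gives
\[
|T_i|\ge1+QR(B_i)>1+\frac{Q\alpha}2.
\]
On the other hand, $R(C^{(i)}\cup B_i)<\alpha$. So both $T_1$ and $\alpha-T_2$ lie in $\frac1Q\Z\cap[0,\alpha]$, which has only $Q\alpha+1$ elements. They must intersect, which means that $\alpha\in T_1+T_2$. The sets $C^{(1)}\cup B_1$ and $C^{(2)}\cup B_2$ are disjoint, so $\alpha$ is the sum of the reciprocals of distinct elements of $A$. This proves Proposition~\ref{prop:main}, given the lemmas.

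\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For $p\in\mathcal P$, the group $\frac1{Q_p}\Z\big/\frac p{Q_p}\Z$ has order $p$. If $n\in C_p$, then $1/n$ is a nonzero element of this group, since $n$ divides $Q_p$ but not $Q_p/p$. No nonempty proper subset of a group of prime order is invariant under a nonzero translation. So each further element of $C\cap C_p$ creates a new subset sum in the group until it is exhausted, and $p-1$ elements exhaust it. In other words, any element of $\frac1{Q_p}\Z$ can be moved into $\frac p{Q_p}\Z$ by subtracting an element of $\Sigma(C\cap C_p)$. Start from any element of $\frac1Q\Z$ and do this for the primes $p\le t$ of $\mathcal P$ in decreasing order. We end in $\frac1D\Z$, having subtracted an element of $\Sigma(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Since $\frac1D\Z\subseteq\frac1n\Z$, the set $T$ meets each of the $Q/n$ cosets of $\frac1n\Z$ in $\frac1Q\Z$. If $\tau$ is the largest element of $T$ in one of these cosets, then $\tau+1/n$ lies in the same coset and not in $T$.
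\end{proof}

\end{document}
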